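\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\H{{\mathbb H}} \def\Qb{{\overline{\mathbb Q}}}
\def\O{{\mathcal O}} \def\Per{{\mathcal P}} \def\cA{{\mathcal A}}
\def\Tr{{\mathrm{Tr}}} \def\Re{{\mathrm{Re}\,}}

\title{\bf Periods of Hilbert Modular Symbols\\ of Higher Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horozov showed that many commutative and non-commutative Hilbert modular symbols of weight $(2,2)$ are periods, and conjectured the same for the commutative symbols of weight $(k,k)$. We prove his conjecture for every $k\geq2$. More generally, we allow all weights $(k_1,k_2)$ with $k_1,k_2\geq 2$, all levels, and polynomial coefficients. We obtain the same result for the non-commutative symbols of type {\bf c}. Both statements come from a theorem valid over every totally real field of degree at least two. We give an explicit power of $2\pi i$ which turns a symbol into an effective period. Assuming the Kontsevich--Zagier conjecture, this power is the least possible for every non-zero symbol of cusp forms.
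\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A classical modular symbol \cite{M1} is the class of a geodesic joining two cusps. Its pairing with a cusp form of weight $2$ gives a period of the modular curve. In higher weight the integrand is no longer a differential form on the curve, and one passes to a Kuga--Sato variety, as in the work of Shokurov \cite{Sho}; see also \cite[\S3.4]{KZ}. Manin \cite{M2} iterated these integrals and obtained a non-commutative symbol.

Horozov \cite{H} constructed analogues of both symbols for a real quadratic field. The geodesics are replaced by two kinds of $2$-cells in $\H^2$, the geodesic triangles and the geodesic diangles. His arithmetic results concern normalized cusp eigenforms of weight $(2,2)$. They say that the commutative symbols and the iterated integrals of type {\bf c} are periods \cite[Theorems 3.5 and 3.7]{H}. He conjectured that $\int_U f\,dz_1\wedge dz_2$ is a period for every triangle or diangle $U$ and every normalized cusp eigenform $f$ of weight $(k,k)$ \cite[Conjecture 3.6]{H}. We know of no later progress on this conjecture.

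Let $\Per$ be the ring of effective periods of Kontsevich and Zagier. Already in weight $(2,2)$, the algebraic differential form is $(2\pi i)^2f\,dz_1\wedge dz_2$. So the word ``period'' above refers to the extended ring $\Per[1/\pi]$.

In this paper we prove the conjecture for all $k\geq2$, in a stronger form. Let $f$ be a Hilbert modular form of weight $(k_1,k_2)$, $k_j\geq2$, of any level, which has algebraic Fourier coefficients and vanishes at the vertices of $U$. Let $P\in\Qb[z_1,z_2]$ have degree at most $k_j-2$ in $z_j$. Then (Theorem \ref{thm comm})
\[
(2\pi i)^{k_1+k_2-2}\int_U f\,P\,dz_1\wedge dz_2\in\Per .
\]
The same holds for iterated integrals of type {\bf c} of any number of such forms, with the exponents added (Theorem \ref{thm nc}). In \cite{H} the individually ordered integrals are defined only on diangles. Our theorem includes ordered integrals on triangles as well.

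We also show that the exponent is exact. If the Kontsevich--Zagier conjecture holds, then it cannot be lowered for any non-zero symbol of cusp forms, commutative or not (Theorem \ref{thm sharp}). This is the only conditional theorem in the paper. Every non-zero cusp form does have a non-zero symbol (Proposition \ref{prop nonzero}).

The proof has two parts. In Section 2 we consider chains in $\H^d$ which become semi-algebraic on a Hilbert modular variety of any dimension. We lift them to a Kuga--Sato variety. The idea is the classical one recalled above, and we rely on the compactifications of Lan \cite{La}. In Section 3 we show that triangles and diangles are such chains, because they are pieces of real loci of Hilbert modular surfaces. For the corresponding property of geodesics on modular curves, see Tamiozzo \cite{T}.

Two cases remain open. The first is weight one. It does not occur in the setting where \cite{H} introduces Hecke operators, namely narrow class number one and all integral matrices of totally positive determinant. There a scalar matrix given by a unit of norm $-1$ acts by $(-1)^k$, so $k$ is even. The second case is that of the iterated integrals of types {\bf a} and {\bf b}, which are ordered by the transcendental coordinates $z_1,z_2$. We prove nothing about them in length two or more. Proposition \ref{prop range} shows that our range of weights and degrees is the largest one in which the integrand can come from a family of algebraic varieties.

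\section{Periods and Horozov's symbols}

In this Section we fix the notation and recall the objects to be studied.

\subsection{Periods}

Throughout, \emph{semi-algebraic} means semi-algebraic with coefficients in $\Qb\cap\R$. The complex points of a quasi-projective variety over $\Qb$ form a semi-algebraic set, and morphisms over $\Qb$ are semi-algebraic maps. The $\Qb$-algebra $\Per$ consists of the absolutely convergent integrals $\int_Sh(t)\,dt$ with $S\subset\R^r$ and $h:S\to\C$ semi-algebraic \cite[\S1.1]{KZ}.

We use the following facts from \cite[Chapters 2, 5 and 9]{BCR}. A \emph{cell} is the image of an open cube under a semi-algebraic analytic embedding.
\begin{itemize}
\item[(S1)] A semi-algebraic set is a finite disjoint union of cells, and its connected components are semi-algebraic. A semi-algebraic map on a subset of $\R^r$ is analytic outside a semi-algebraic set of dimension less than $r$, and its partial derivatives are semi-algebraic.
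\item[(S2)] A compact semi-algebraic set has a semi-algebraic triangulation compatible with a given semi-algebraic subset. By \cite{OS}, the closed simplices can be parametrized by $C^1$ maps.
\item[(S3)] (Hardt) If $B\to A$ is continuous and semi-algebraic, then $A$ is a finite disjoint union of cells, over each of which the map is semi-algebraically a product.
\end{itemize}

\begin{lemma}\label{lemma conv}
Let $V$ be a smooth projective variety over $\Qb$. Let $S\subset\R^r$ and $G:S\to V(\C)$ be semi-algebraic. Let $\Omega$ be a rational $r$-form on $V$, defined over $\Qb$ and regular on the closure of $G(S)$. Then $G^*\Omega=h\,dt$, where $h$ is semi-algebraic and absolutely integrable.
\end{lemma}

\begin{proof}
By (S1) we may assume that $S$ is open and $G$ is analytic, and $h$ is semi-algebraic. Embed $V(\C)$ smoothly and semi-algebraically in some $\R^M$. On the compact closure of $G(S)$ we can write $\Omega=\sum_{|I|=r}b_I\,dx_I$ with bounded functions $b_I$. The map $x_I\circ G:S\to\R^r$ has bounded image. By (S3), the number of isolated points in its fibers is bounded. By the change of variables formula, its Jacobian is absolutely integrable.
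\end{proof}

\subsection{Hilbert modular forms}

Let $K$ be a totally real field of degree $d\geq2$, with ring of integers $\O$. Write $\alpha_1,\dots,\alpha_d$ for the real conjugates of $\alpha\in K$, and put $\alpha z=\sum\alpha_jz_j$ and $dz=dz_1\wedge\dots\wedge dz_d$. For an integer $n\geq3$ let $\Gamma(n)\subset SL_2(\O)$ be the principal congruence subgroup. Let $M_k(n)$ be the space of holomorphic modular forms
\[
f=\sum_\alpha a_\alpha e^{2\pi i\alpha z}
\]
of weight $k=(k_1,\dots,k_d)$ for $\Gamma(n)$, with all $a_\alpha\in\Qb$. The union of these spaces over $n$ contains the normalized Hecke eigenforms. It is stable under the weight $k$ action of the group $GL_2^+(K)$ of matrices with totally positive determinant \cite[\S\S1--2]{Shi}.

The quotient $\Gamma(n)\backslash\H^d$ is the set of complex points of a smooth variety $Y_n$ over $\Qb$. For suitable $l$, a basis of $M_{(l,\dots,l)}(n)$ embeds its Baily--Borel compactification $Y_n^*$ in projective space. Let $\pi_n:\H^d\to Y_n(\C)$ be the projection. Every $\gamma\in GL_2^+(K)$ induces a finite morphism $Y_{n'}\to Y_n$ over $\Qb$ for some $n'$.

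\begin{definition}
An \emph{admissible form} is a form $\omega=fP\,dz$, where $f\in M_k(n)$, all $k_j\geq2$, and $P\in\Qb[z_1,\dots,z_d]$ has degree at most $k_j-2$ in $z_j$. We put
\[
w(\omega)=\sum_{j=1}^d(k_j-1).
\]
We say that $\omega$ vanishes at a cusp if the constant term of $f$ at that cusp is zero.
\end{definition}

\subsection{Triangles, diangles and iterated integrals}\label{sub symbols}

Let $K=\Q(\sqrt D)$ be real quadratic, with $\sqrt D>0$ in the first embedding. An element $\gamma\in GL_2(K)$ acts on the $j$-th factor of $\H^2$ by $z_j\mapsto\gamma_jz_j$ if $\det\gamma_j>0$, and by $z_j\mapsto\gamma_j\bar z_j$ if $\det\gamma_j<0$. Let $\Delta\subset\H$ be the open ideal triangle with vertices $0,1,\infty$. For $\lambda\in K^\times$ put
\begin{align*}
T&=\{(\tau,\tau)\mid\tau\in\Delta\},\qquad E=\{(iy,iy)\mid y>0\},\\
D_\lambda&=\{(iy_1,iy_2)\in\H^2\mid y_2/y_1\text{ lies strictly between }1\text{ and }|\lambda_2/\lambda_1|\}.
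\end{align*}
The vertices of $D_\lambda$ are $0$ and $\infty$. The \emph{triangles}, \emph{edges} and \emph{diangles} of \cite[\S3.1]{H} are the oriented $GL_2(K)$-translates of $T$, $E$ and $D_\lambda$. The boundary of a triangle or a diangle consists of edges.

The determinants of $\mathrm{diag}(\pm1,1)$ and $\mathrm{diag}(\pm\sqrt D,1)$ have all four pairs of signs, and these matrices preserve $E$ and $D_\lambda$. So every edge or diangle is a $GL_2^+(K)$-translate of $E$ or of some $D_\lambda$. The matrix $\left(\begin{smallmatrix}-1&1\\0&1\end{smallmatrix}\right)$ preserves $T$. So every triangle is a $GL_2^+(K)$-translate of $T$ or of
\[
T'=\mathrm{diag}(\sqrt D,1)\,T=\{(\sqrt D\,\tau,-\sqrt D\,\bar\tau)\mid\tau\in\Delta\}.
\]
We call the triangles of the first kind \emph{holomorphic}. They lie on complex curves, so holomorphic $2$-forms restrict to zero on them.

Let $U$ be a triangle or a diangle, and let $t=(t_1,t_2)$ be a pair of real functions on $U$. For permutations $\rho_1,\rho_2$ of $\{1,\dots,m\}$ put
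\begin{equation}\label{eq iterated}
\int_{U,t}^{\rho_1,\rho_2}\omega_1\cdots\omega_m=\int\omega_1(u_1)\wedge\dots\wedge\omega_m(u_m),
\end{equation}
where the integral is over the points of $U^m$ with
\[
t_l(u_{\rho_l^{-1}(1)})<\dots<t_l(u_{\rho_l^{-1}(m)}),\qquad l=1,2.
\]
In \cite{H} the functions $t_1,t_2$ are the coordinates of a membrane parametrizing a diangle. Thus $t$ is a homeomorphism of $U$ onto an open subset of the unit square. It is of \emph{type {\bf c}} if there are algebraically independent rational functions $F_1,F_2$ on the Hilbert modular surface such that $F_l|_U$, where defined, depends only on $t_l$. As is implicit in \cite[Theorem 3.7]{H}, we take $F_1,F_2$ to be defined over $\Qb$. Types {\bf a} and {\bf b} use $z_1,z_2$ in place of $F_1,F_2$. In \cite[\S2.1]{H} the domain is further restricted by
\begin{equation}\label{eq mixed}
(t_1(u_i),t_2(u_j))\in t(U)\quad\text{for all }i,j.
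\end{equation}
Our results hold with or without this condition.

\section{Semi-algebraic membranes}

In this Section $K$ has arbitrary degree $d\geq2$. We introduce a class of domains on which all iterated integrals of admissible forms are periods.

\subsection{Definition and properties}

\begin{definition}
A \emph{semi-algebraic membrane} is a continuous map $g:A\to\H^d$, where $A\subset\R^d$ is a bounded semi-algebraic set, such that $\pi_n\circ g$ is semi-algebraic for some $n$. The \emph{cusps of $g$} at level $n$ are the cusps in the closure of $\pi_n(g(A))$ in $Y_n^*(\C)$.
\end{definition}

The set $A$ need not be connected. For example, any lift of a $d$-dimensional cell of $Y_n(\C)$ is such a membrane.

\begin{lemma}\label{lemma level}
If $g$ is a semi-algebraic membrane, then $\pi_n\circ g$ is semi-algebraic for every $n$, and $\gamma\circ g$ is a semi-algebraic membrane for every $\gamma\in GL_2^+(K)$.
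\end{lemma}

\begin{proof}
We may assume that $A$ is connected. Suppose that $\pi_n\circ g$ is semi-algebraic and $n\mid n'$. The fiber product $A\times_{Y_n(\C)}Y_{n'}(\C)$ is a semi-algebraic set and a finite covering of $A$. The graph of $\pi_{n'}\circ g$ is one of its connected components, so it is semi-algebraic. Both assertions follow by composing with the morphisms out of $Y_{n'}$ induced by $1$ and by $\gamma$, for sufficiently divisible $n'$.
\end{proof}

\subsection{Differential forms on Kuga--Sato varieties}

Fix $n$ and write $Y=Y_n$. This variety carries a universal abelian scheme $\cA$ over $\Qb$, whose fiber at $z$ is $\C^d/(\O z+\O)$. Its bundle of invariant differentials is a sum of line bundles $L_1\oplus\dots\oplus L_d$. Here $L_j$ is generated by $d\zeta_j$, where $\zeta_j$ is the $j$-th coordinate of $\C^d$. We need three known facts. The first two are in \cite[Chapter I]{Ka} and \cite[\S\S5--6]{R}. The third is \cite[Theorem 2.15]{La}; see also \cite{DT} for Hilbert modular varieties of level $\Gamma_1$. All varieties and morphisms in them are defined over $\Qb$.
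\begin{itemize}
\item[(K1)] The $L_j$ extend canonically to a smooth toroidal compactification $\overline Y\to Y^*$. If $f\in M_k(n)$, then $f\bigotimes_j(2\pi i\,d\zeta_j)^{k_j}$ is a section of $\bigotimes_jL_j^{k_j}$ on $\overline Y$, defined over $\Qb$. It vanishes over every cusp at which $f$ vanishes.
\item[(K2)] There is an isomorphism $\Omega^d_{\overline Y}(\log)\cong\bigotimes_jL_j^2$ which sends $(2\pi i)^d\,dz$ to $\bigotimes_j(2\pi i\,d\zeta_j)^2$.
\item[(K3)] For every $N\geq0$ there is an abelian scheme $W$ over $Y$ with an isogeny $W\to\cA^N$, and there are smooth projective compactifications $p:\overline W\to\overline Y$ with normal crossing boundaries, such that the usual sequence on $W$ extends to an exact sequence
\[
0\to p^*\Omega^1_{\overline Y}(\log)\to\Omega^1_{\overline W}(\log)\to p^*(L_1\oplus\dots\oplus L_d)^{\oplus N}\to0 .
\]
\end{itemize}

Let $f\in M_k(n)$ with all $k_j\geq 2$. Put $N=\sum(k_j-2)$ and $w=d+N=\sum(k_j-1)$. Choose a sequence $j(1),\dots,j(N)$ in which each index $j$ occurs $k_j-2$ times. Let $\xi_\nu$ be the coordinate $\zeta_{j(\nu)}$ on the $\nu$-th factor of $\cA^N$. Define
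\[
\Omega_f=(2\pi i)^w f\,dz\wedge d\xi_1\wedge\dots\wedge d\xi_N .
\]

\begin{lemma}\label{lemma form}
$\Omega_f$ is a rational $w$-form on $\overline W$, defined over $\Qb$. It is regular over $Y$ and over every cusp at which $f$ vanishes.
\end{lemma}

\begin{proof}
By (K3), the sheaf $\Omega^w_{\overline W}(\log)$ contains the line bundle
\[
p^*\bigl(\Omega^d_{\overline Y}(\log)\otimes L_{j(1)}\otimes\dots\otimes L_{j(N)}\bigr).
\]
By (K2), this bundle is $p^*\bigotimes_jL_j^{k_j}$, and $\Omega_f$ is the pull-back of the section in (K1). So $\Omega_f$ is a logarithmic form over $\Qb$. Over a cusp where $f$ vanishes, its coefficients in a logarithmic basis vanish on each boundary component. This cancels the simple poles.
\end{proof}

\subsection{Integration along the fibers}

\begin{proposition}\label{prop fiber}
Let $g:A\to\H^d$ be a semi-algebraic membrane. Let $\omega=fP\,dz$ be an admissible form in which $P$ is a monic monomial. There are a positive integer $e$ and a semi-algebraic map $G:A\times[0,1]^N\to W(\C)$ lying over $\pi_n\circ g$ with the following property. If $G^*\Omega_f=h(t,s)\,dt\wedge ds$, then
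\begin{equation}\label{eq fiber}
\Bigl(\int_{[0,1]^N}h(t,s)\,ds\Bigr)dt=e^N(2\pi i)^w\,g^*\omega
\end{equation}
almost everywhere on $A$. If $\omega$ vanishes at the cusps of $g$, then $h$ is semi-algebraic and absolutely integrable.
\end{proposition}

\begin{proof}
Let $e$ be the degree of the isogeny in (K3). The period lattice of the fiber $W_z$ contains $e(\O z+\O)^N$. Let $\ell_\nu(z)\in(\O z+\O)^N$ be the vector whose $\nu$-th component is either $1$ or $z$, and whose other components are zero. The matrix $(\xi_\mu(\ell_\nu(z)))_{\mu,\nu}$ is diagonal, and its $\nu$-th entry is $1$ or $z_{j(\nu)}$. By the bounds on the degrees of $P$, we can make the choices so that
\begin{equation}\label{eq det}
\det\bigl(\xi_\mu(\ell_\nu(z))\bigr)=P(z).
\end{equation}

Apply (S3) to the projection $A\times_{Y(\C)}W(\C)\to A$. We construct $G$ separately on each of the resulting cells. So we may assume that $A$ is connected and that this family is semi-algebraically a product. Choose $t_0\in A$ with algebraic coordinates. By (S2), the homology class $e\ell_\nu(g(t_0))$ in the fiber over $t_0$ is represented by a semi-algebraic loop. The product structure spreads it to a continuous semi-algebraic map
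\[
b_\nu:A\times[0,1]\to W(\C),
\]
where $b_\nu(t,\cdot)$ is a loop in $W_{g(t)}$. The class of this loop has coordinates in the discrete group $\O^{2N}$, and they vary continuously with $t$. Hence the class is $e\ell_\nu(g(t))$ for every $t$.

Using the group law of $W$, put
\[
G(t,s)=b_1(t,s_1)+\dots+b_N(t,s_N).
\]
For $N=0$ this means $G=\pi_n\circ g$. The form $g^*dz$ already has top degree in $t$. Therefore
\[
h(t,s)=(2\pi i)^wf(g(t))\,\det\Bigl(\frac{\partial g}{\partial t}\Bigr)\,
\det\Bigl(\frac{\partial\,\xi_\mu(b_\nu(t,s_\nu))}{\partial s_\nu}\Bigr)_{\mu,\nu}
\]
almost everywhere. The $\nu$-th column of the last matrix depends only on $t$ and $s_\nu$. A semi-algebraic loop is piecewise analytic and has finite length, so the integral of this column over $s_\nu$ is the period vector $(e\,\xi_\mu(\ell_\nu(g(t))))_\mu$. Multilinearity of the determinant and \eqref{eq det} give \eqref{eq fiber}.

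The closure of the image of $G$ in $\overline W(\C)$ lies over the union of $Y(\C)$ and the cusps of $g$. So the last assertion follows from Lemmas \ref{lemma form} and \ref{lemma conv}.
\end{proof}

\begin{theorem}\label{thm general}
For $i=1,\dots,m$, let $g_i:A_i\to\H^d$ be a semi-algebraic membrane, and let $\omega_i$ be an admissible form vanishing at the cusps of $g_i$. Let $S\subset A_1\times\dots\times A_m$ be semi-algebraic, and put $w=\sum_iw(\omega_i)$. Then
\[
I=\int_Sg_1^*\omega_1\wedge\dots\wedge g_m^*\omega_m
\]
converges absolutely, and $(2\pi i)^wI\in\Per$.
\end{theorem}

\begin{proof}
By multilinearity we may assume that the polynomials are monic monomials. Proposition \ref{prop fiber} gives functions $h_i$ on $A_i\times[0,1]^{N_i}$. Their product is semi-algebraic and absolutely integrable on $\prod_i(A_i\times[0,1]^{N_i})$. By \eqref{eq fiber} and Fubini's theorem, $I$ converges absolutely and
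\begin{equation}\label{eq total}
(2\pi i)^wI=\prod_ie_i^{-N_i}\int_{S\times[0,1]^{N_1+\dots+N_m}}\prod_ih_i(t^{(i)},s^{(i)})\,dt\,ds .
\end{equation}
The right hand side belongs to $\Per$.
\end{proof}

\section{Hilbert modular symbols}

We return to a real quadratic field. First we show that Theorem \ref{thm general} applies to triangles and diangles (Subsection 3.1). Then we treat the commutative and the non-commutative symbols (Subsections 3.2 and 3.3). In Subsection 3.4 we examine how far the results can be improved, and in Subsection 3.5 we apply them to explicit series.

\subsection{Triangles and diangles as membranes}

Call a subset of $\H^2$ \emph{thin} if its image in $Y_n(\C)$ lies in a semi-algebraic set of dimension at most $1$. This property does not depend on $n$ and is preserved by $GL_2^+(K)$, because the morphisms $Y_{n'}\to Y_n$ are finite. A thin subset of a triangle or a diangle has measure zero.

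\begin{proposition}\label{prop tame}
Let $U$ be a diangle or a non-holomorphic triangle. There is a semi-algebraic membrane $g:A\to\H^2$, with $A$ a finite disjoint union of open squares, which is an orientation preserving diffeomorphism onto the complement of a thin subset of $U$. At every level, each cusp of $g$ is the image of a vertex of $U$.
\end{proposition}

\begin{proof}
{\it Step 1. Finiteness.} Consider the Siegel sets
\[
\mathfrak S=\{x+iy\in\H^2\mid |x_j|\leq c,\ y_j\geq c^{-1},\ c^{-1}\leq y_2/y_1\leq c\}.
\]
For large $c$, the diangle $D_\lambda$ is covered by $\mathfrak S$ and its image under $z\mapsto-1/z$. The triangle $\Delta$ is the union of three pieces permuted by an element of order $3$ in $PSL_2({\mathbb Z})$, and on one of them the imaginary part is at least $\sqrt3/2$. So $T'$ is covered by three $SL_2(K)$-translates of $\mathfrak S$. Thus $U$ is covered by finitely many sets $\gamma\mathfrak S$, where $\gamma\in GL_2^+(K)$ and $\gamma\infty$ is a vertex of $U$.

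The only cusp in the closure of $\pi_n(\gamma\mathfrak S)$ is the image of $\gamma\infty$. This gives the assertion about cusps. By the Siegel property \cite[\S15]{Bo}, only finitely many $\delta\in\Gamma(n)$ satisfy $\delta\gamma\mathfrak S\cap\gamma'\mathfrak S\neq\emptyset$. Hence $\pi_n|_U$ has finite fibers.

By Lemma \ref{lemma level}, we may now assume that $U=D_\lambda$ or $U=T'$.

{\it Step 2. Two real structures.} Consider the anti-holomorphic involutions
\[
\iota(z_1,z_2)=(-\bar z_1,-\bar z_2),\qquad\kappa(z_1,z_2)=(-\bar z_2,-\bar z_1).
\]
Conjugation by $\iota$ changes the signs of the off-diagonal entries of a matrix. Conjugation by $\kappa$ does the same and also applies the Galois conjugation $\alpha\mapsto\alpha'$. So both involutions normalize $\Gamma(n)$ and act on $Y_n(\C)$.

Let $F=\sum a_\alpha e^{2\pi i\alpha z}\in M_{(l,l)}(n)$. Then
\[
\overline{F(\iota z)}=\sum\bar a_\alpha e^{2\pi i\alpha z},\qquad
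\overline{F(\kappa z)}=\sum\bar a_\alpha e^{2\pi i\alpha'z}
\]
also belong to $M_{(l,l)}(n)$. So in the projective embedding of $Y_n$, each involution is complex conjugation followed by a linear map over $\Qb$. Therefore their fixed loci $R_\iota,R_\kappa\subset Y_n(\C)$ are semi-algebraic. As fixed loci of anti-holomorphic involutions, they are closed totally real surfaces.

{\it Step 3. Edges are thin.} The edge $E$ is fixed by $\iota$ and by $\kappa$, so $\pi_n(E)\subset R_\iota\cap R_\kappa$. This intersection is fixed by the holomorphic involution $\iota\kappa$. That involution exchanges $z_1$ and $z_2$, so it is not the identity of $Y_n(\C)$. Its fixed locus has complex dimension at most $1$ and cannot contain an open piece of a totally real surface. Hence $\dim(R_\iota\cap R_\kappa)\leq1$. So $E$ is thin, and then so is every edge.

{\it Step 4. The membrane.} Put $\theta=\iota$ if $U=D_\lambda$, and $\theta=\kappa$ if $U=T'$. The fixed locus $M$ of $\theta$ in $\H^2$ is a closed connected surface. It is therefore a connected component of the surface $\pi_n^{-1}(R_\theta)$. The set $U$ is open in $M$, and its boundary $\partial U$ in $M$ consists of finitely many edges. By Step 3, $\pi_n(\partial U)$ lies in a semi-algebraic set $Z$ of dimension at most $1$.

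Decompose $R_\theta\setminus Z$ into finitely many cells, and let $C$ be a cell of dimension $2$. Each component of $\pi_n^{-1}(C)$ maps diffeomorphically onto $C$. If such a component meets $U$, then it lies in $M$ and avoids $\partial U$, so it lies in $U$. By Step 1 there are finitely many such components. As $C$ varies, they cover $U$ up to a thin set. Parametrize them by disjoint squares, lifting semi-algebraic parametrizations of the cells with the appropriate orientations. This gives $g$.
\end{proof}

We call a function on $U$, or a subset of $U^m$, \emph{semi-algebraic} if its pull-back by this parametrization is semi-algebraic. Such functions may be undefined on a thin set.

\subsection{Commutative symbols}

\begin{theorem}\label{thm comm}
Let $U$ be a geodesic triangle or a geodesic diangle. Let $f$ be a Hilbert modular form of weight $(k_1,k_2)$, $k_j\geq2$, for a congruence subgroup. Assume that $f$ has algebraic Fourier coefficients and vanishes at the vertices of $U$. Let $P\in\Qb[z_1,z_2]$ have degree at most $k_j-2$ in $z_j$. Then
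\[
(2\pi i)^{k_1+k_2-2}\int_Uf\,P\,dz_1\wedge dz_2\in\Per .
\]
In particular, Conjecture 3.6 of \cite{H} holds, with periods in $\Per[1/\pi]$, for every $k\geq2$.
\end{theorem}

\begin{proof}
If $U$ is a holomorphic triangle, the integral is zero. Otherwise apply Theorem \ref{thm general}, with $m=1$ and $S=A$, to the membrane of Proposition \ref{prop tame}. The conjecture is the case of a normalized cusp eigenform with $k_1=k_2$ and $P=1$.
\end{proof}

\subsection{Non-commutative symbols}

The coordinates of a membrane of type {\bf c} need not be semi-algebraic. However, the integral \eqref{eq iterated} depends only on the orderings which they define.

\begin{lemma}\label{lemma order}
Let $t=(t_1,t_2)$ be of type {\bf c} on a diangle $U$. Outside a thin set there are semi-algebraic functions $\varphi_1,\varphi_2$ such that $t_l(u)<t_l(u')$ if and only if $\varphi_l(u)<\varphi_l(u')$. Moreover, condition \eqref{eq mixed} is semi-algebraic up to a set of measure zero.
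\end{lemma}

\begin{proof}
The function $F_1|_U$ is semi-algebraic, and it is defined outside a finite set. It is not constant on any open set, because $U$ is totally real. It is nowhere locally injective, because it is constant on the level curves of $t_1$. So its image has dimension $1$. By (S3) and (S1), after removing a thin set we can write $U$ as a finite disjoint union of open pieces
\[
U_a\cong J_a\times(0,1),
\]
on which $F_1$ is the projection to an open semi-algebraic arc $J_a$. Any two of these arcs are equal or disjoint.

Through each point of $U_a$ passes an open arc on which $t_1$ is constant. This arc lies in a fiber of $F_1$, and is therefore open in that fiber. Hence $t_1$ is constant on the fibers of $U_a\to J_a$. So $t_1=\psi_a\circ F_1$ on $U_a$, with $\psi_a$ continuous.

Since $t_1$ determines $F_1$, the equality $\psi_a(x)=\psi_b(y)$ implies $x=y$. In particular, $\psi_a$ is a homeomorphism onto an open interval. Suppose that $\psi_a(J_a)$ meets $\psi_b(J_b)$. Then $J_a=J_b$, and the set
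\[
\{x\mid\psi_a(x)=\psi_b(x)\}=\psi_a^{-1}(\psi_b(J_b))
\]
is non-empty, closed and open. So $\psi_a=\psi_b$. Thus distinct maps $\psi_a$ have disjoint images. Number these maps from left to right. Replace the $i$-th one by a semi-algebraic homeomorphism $J_a\to(i,i+1)$ inducing the same order on $J_a$. Composing with $F_1$ gives $\varphi_1$. The construction of $\varphi_2$ is the same.

Let $U_0$ be the common domain of $\varphi=(\varphi_1,\varphi_2)$, and let $u,u'\in U_0$. The condition $(t_1(u),t_2(u'))\in t(U_0)$ is equivalent to the semi-algebraic condition $(\varphi_1(u),\varphi_2(u'))\in\varphi(U_0)$. Suppose instead that $(t_1(u),t_2(u'))=t(u'')$ with $u''\in U\setminus U_0$. Either $u''$ is one of the finitely many points where $F_1$ or $F_2$ is undefined, or $(F_1(u),F_2(u'))=(F_1(u''),F_2(u''))$ lies in a fixed semi-algebraic set of dimension at most $1$. The fibers of $F_1$ and $F_2$ have dimension at most $1$, so both cases occur only for a set of pairs $(u,u')$ of measure zero.
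\end{proof}

\begin{theorem}\label{thm nc}
Let $U$ be a geodesic triangle or a geodesic diangle. Let $\omega_1,\dots,\omega_m$ be admissible forms, of any weights and levels, which vanish at the vertices of $U$. Assume that $t_1,t_2$ are semi-algebraic, or that $U$ is a diangle and $t$ is of type {\bf c}. Then for all permutations $\rho_1,\rho_2$, with or without condition \eqref{eq mixed},
\[
(2\pi i)^{w(\omega_1)+\dots+w(\omega_m)}\int_{U,t}^{\rho_1,\rho_2}\omega_1\cdots\omega_m\in\Per .
\]
In particular, all coefficients of the non-commutative Hilbert modular symbol of type {\bf c} formed from the forms $(2\pi i)^{w(\omega_i)}\omega_i$ are effective periods.
\end{theorem}

\begin{proof}
On a holomorphic triangle the integrand is zero. Otherwise take $g$ from Proposition \ref{prop tame}. By hypothesis or by Lemma \ref{lemma order}, the pull-back to $A^m$ of the domain of integration differs from a semi-algebraic set $S$ by a set of measure zero. Apply Theorem \ref{thm general} with $g_1=\dots=g_m=g$.
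\end{proof}

\begin{remark}
On any diangle or non-holomorphic triangle one may take $t_l=\Re F_l$, for rational functions $F_1,F_2$ over $\Qb$. If $t_1,t_2$ are not constant on $U$, their level sets have measure zero. Then the domains attached to the pairs $(\rho_1,\rho_2)$ partition $U^m$ up to measure zero, and the integrals \eqref{eq iterated} satisfy the shuffle relation of \cite[\S2.3]{H}. This gives ordered iterated integrals on triangles, and they are periods.
\end{remark}

\subsection{Optimality}

We recall the Kontsevich--Zagier conjecture in the form of \cite[\S4.1]{KZ} and \cite[Chapter 13]{HMS}. The algebra of effective formal periods is spanned by symbols $[X,B,\eta,\sigma]$. Here $X$ is a variety over $\Qb$, $B$ is a closed subvariety, $\eta\in H^r_{dR}(X,B)$, and $\sigma\in H_r(X(\C),B(\C);\Q)$. The relations are bilinearity, functoriality, and compatibility with connecting homomorphisms. Evaluation $\langle\eta,\sigma\rangle$ maps this algebra onto $\Per$ \cite[Chapters 11--13]{HMS}. The conjecture says that evaluation is injective after the symbol of $2\pi i$ is inverted.

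The next proof refines the familiar reason why this conjecture implies $1/\pi\notin\Per$.

\begin{theorem}\label{thm sharp}
Assume the Kontsevich--Zagier conjecture. Let $I$ and $w$ be as in Theorem \ref{thm general}, where all the modular forms are cusp forms. If $I\neq0$ and $a$ is an integer, then $(2\pi i)^aI\in\Per$ if and only if $a\geq w$. In particular, the exponents in Theorems \ref{thm comm} and \ref{thm nc} are the least possible for every non-zero symbol of cusp forms.
\end{theorem}

\begin{proof}
Let $H^r(X,B;\C)=\bigoplus I^{p,q}$ be Deligne's splitting of the mixed Hodge structure \cite[\S3.1]{PS}. It is functorial and compatible with tensor products, and $F^j=\bigoplus_{p\geq j}I^{p,q}$. Only $p,q\geq0$ occur, and $p+q\leq r$ if $X$ is projective \cite[Chapter 5]{PS}. With an indeterminate $x$, put
\[
\Phi[X,B,\eta,\sigma]=\sum_{p,q}\langle\eta^{p,q},\sigma\rangle\,x^q\in\C[x].
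\]
Pull-backs, connecting homomorphisms and the K\"unneth map respect mixed Hodge structures. So $\Phi$ is a well defined homomorphism of $\Qb$-algebras. It sends the symbol of $2\pi i$, which has type $(1,1)$, to $2\pi i\,x$. By the conjecture, it induces a homomorphism
\[
\Phi:\Per[1/\pi]\to\C[x,x^{-1}],\qquad\Phi(\Per)\subset\C[x].
\]

We claim that $\Phi((2\pi i)^wI)$ is the constant $(2\pi i)^wI$. Put $V=\prod_i\overline W_i$ and $\Omega=\Omega_{f_1}\wedge\dots\wedge\Omega_{f_m}$. By Lemma \ref{lemma form}, $\Omega$ is a regular $w$-form on the smooth projective variety $V$, and so it is closed. By \eqref{eq total}, $(2\pi i)^wI$ is a $\Qb$-linear combination of integrals $\int_\Sigma G^*\Omega$, where $\Sigma\subset\R^w$ is bounded and $G:\Sigma\to V(\C)$ is semi-algebraic. Triangulate the closure of the graph of $G$, compatibly with the graph, as in (S2). This writes $\int_\Sigma G^*\Omega$ as a sum of terms $\pm\int_\sigma\Omega$, where $\sigma$ is a semi-algebraic $C^1$ simplex of dimension $w$ in $V(\C)$.

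Let $B$ be the Zariski closure over $\Qb$ of the image of the boundary of $\sigma$. Semi-algebraic analytic functions on an $r$-dimensional cube are algebraic over the field of rational functions in $r$ variables. Hence $\dim B<w$. So $\Omega$ vanishes on $B$ and defines a class in $F^wH^w_{dR}(V,B)$, whose value on $\sigma$ is $\int_\sigma\Omega$. As $V$ is projective, $F^w=I^{w,0}$. This proves the claim.

It follows that $\Phi((2\pi i)^aI)=(2\pi i)^aI\,x^{a-w}$. If $I\neq0$, this is a polynomial only when $a\geq w$. The converse follows from Theorem \ref{thm general} and $2\pi i\in\Per$.
\end{proof}

\begin{proposition}\label{prop nonzero}
For every non-zero cusp form $f$ of weight $(k_1,k_2)$, $k_j\geq2$, there is a geodesic triangle $U$ with $\int_Uf\,dz_1\wedge dz_2\neq0$.
\end{proposition}

\begin{proof}
Let $f$ have level $n$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(n)$ we have
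\begin{equation}\label{eq pullback}
\gamma^*(fP\,dz)=fP_\gamma\,dz,\qquad P_\gamma(z)=P(\gamma z)\prod_j(c_jz_j+d_j)^{k_j-2}.
\end{equation}
The polynomials of degree at most $k_j-2$ in $z_j$ form an irreducible representation of $SL_2\times SL_2$, and $\Gamma(n)$ is Zariski dense in this group. So they are spanned by the polynomials $1_\gamma$. It is therefore enough to find a triangle $U$ and such a polynomial $P$ with $\int_UfP\,dz\neq0$.

By symmetry assume that $k_1\geq k_2$, and put $r=\lfloor(k_1-k_2)/2\rfloor$. Choose $\alpha$ with $a_\alpha\neq0$; it is totally positive. Put $\lambda=\epsilon\sqrt D\,\alpha'$, with $\epsilon>0$ rational. Then $\lambda_1>0>\lambda_2$ and $\Tr(\alpha\lambda)=0$. For $x\in\R^2$ put $\tau_j=(z_j-x_j)/\lambda_j$ and
\[
U_x=\{x+(\lambda_1\tau,\lambda_2\bar\tau)\mid\tau\in\Delta\},\qquad
P_x=(\tau_1-\tau_2)^{k_2-2}\bigl(\tau_1(\tau_1-1)\bigr)^r .
\]
The polynomial $P_x$ satisfies the degree bounds, and $U_x$ is a geodesic triangle when $x\in K$. Writing $\tau=u+iv$, we see that $\int_{U_x}fP_x\,dz$ is a non-zero constant times
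\[
\Psi(x)=\int_\Delta f\bigl(x+(\lambda_1\tau,\lambda_2\bar\tau)\bigr)\,v^{k_2-2}\bigl(\tau(\tau-1)\bigr)^r\,du\,dv .
\]

The function $|f|\,y_1^{k_1/2}y_2^{k_2/2}$ is bounded on $\H^2$. Near the vertices $0$ and $1$, the triangle $\Delta$ has width $O(v^2)$, and $\tau(\tau-1)=O(v)$. So the integrand is $O(v^{-5/2})$ there, which is integrable. Near $\infty$ it decays exponentially. These bounds are uniform in $x$. Hence $\Psi$ is continuous and periodic, and its Fourier coefficient at $\alpha$ is
\[
a_\alpha\int_\Delta e^{-4\pi\alpha_1\lambda_1v}\,v^{k_2-2}\bigl(\tau(\tau-1)\bigr)^r\,du\,dv .
\]
Let $\epsilon\to0$. The part $v\leq1/2$ of this integral stays bounded. For $v>1/2$, integration over $0<u<1$ leaves the exponential times a polynomial in $v$ with leading term $(-1)^rv^{k_2-2+2r}$. So the absolute value of the integral tends to infinity. For small $\epsilon$ we conclude that $\Psi\neq0$. Since $K$ is dense in $\R^2$, we have $\Psi(x)\neq0$ for some $x\in K$.
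\end{proof}

Thus, under the Kontsevich--Zagier conjecture, every normalized cusp eigenform of weight $(k,k)$, $k\geq2$, has a symbol outside $\Per$. So inverting $\pi$ is necessary in Horozov's conjecture, even in weight $(2,2)$.

We turn to the range of weights and degrees.

\begin{proposition}\label{prop range}
Let $f\neq0$ be a modular form of any integral weight $k$ for $\Gamma(n)$, and let $P\neq0$ be a polynomial. The forms $\gamma^*(fP\,dz)$, $\gamma\in\Gamma(n)$, span a finite dimensional space if and only if $P$ has degree at most $k_j-2$ in $z_j$ for every $j$.
\end{proposition}

\begin{proof}
Use \eqref{eq pullback}. If the bounds hold for $P$, then each $P_\gamma$ is a polynomial satisfying them. If the bound fails for $z_j$, then $P_\gamma$ has a pole along $z_j=-d_j/c_j$ whenever $c\neq0$. Infinitely many such divisors occur. A finite dimensional space of rational functions has only finitely many polar divisors.
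\end{proof}

An integral of an algebraic form over a locally constant family of cycles has finite dimensional monodromy. So in weight one, or for polynomials of larger degree, no family of varieties over $Y_n$ can play the role of $W$ in Proposition \ref{prop fiber}. This does not decide whether the individual symbols are periods in those cases.

\subsection{Explicit series}

Let $\lambda,\mu\in K$ be totally positive and linearly independent over $\Q$. For $f\in M_k(n)$ consider the series of Shintani type
\[
L(f;s_1,s_2)=\sum_{\alpha\gg0}\frac{a_\alpha}{\Tr(\alpha\lambda)^{s_1}\Tr(\alpha\mu)^{s_2}},
\]
which converges when $\Re s_1$ and $\Re s_2$ are large. Here $f$ need not vanish at any cusp; it may be an Eisenstein series.

\begin{corollary}
The function $L(f;s_1,s_2)$ continues meromorphically to $\Re s_1,\Re s_2>0$. If $a,b$ are positive integers with $a+b\leq\min(k_1,k_2)$, then it is holomorphic at $(a,b)$, and
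\[
\pi^{k_1+k_2-2-a-b}\,L(f;a,b)\in\Per .
\]
\end{corollary}

\begin{proof}
Put $c=2^{k_1+k_2}$. Replacing $f(z)$ by $f(2z)$ preserves the constant term at $\infty$ and divides the constant term at $0$ by $c$. Therefore
\[
f^\sharp(z)=f(z)-(1+c)f(2z)+cf(4z)
\]
vanishes at $0$ and at $\infty$. With $s=s_1+s_2$, termwise integration gives
\begin{multline*}
(1-2^{-s})(1-c\,2^{-s})\,\frac{\Gamma(s_1)\Gamma(s_2)}{(2\pi)^s}\,L(f;s_1,s_2)\\
=\int_0^\infty\!\!\int_0^\infty f^\sharp\bigl(i(u\lambda+v\mu)\bigr)\,u^{s_1-1}v^{s_2-1}\,du\,dv .
\end{multline*}
The points $z=i(u\lambda+v\mu)$ form the diangle $\mathrm{diag}(\lambda,1)D_{\mu/\lambda}$, and $f^\sharp$ decays exponentially at both of its vertices. So the right hand side is holomorphic for $\Re s_1,\Re s_2>0$.

At $(a,b)$ the first two factors on the left are non-zero rational numbers. The functions $u,v$ are linear forms in $z_1,z_2$ with algebraic coefficients. So $u^{a-1}v^{b-1}$ is a polynomial of degree at most $k_j-2$ in $z_j$, and $du\wedge dv$ is an algebraic multiple of $dz_1\wedge dz_2$. Now apply Theorem \ref{thm comm} to $f^\sharp$.
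\end{proof}

\end{document}
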